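# Nodal solutions without symmetry, and uniqueness of the large positive solution, for the Minkowski mean curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $-\operatorname{div}\big(\nabla u/\sqrt{1-|\nabla u|^2}\big)=\lambda u+\mu h(x,u)$ in an arbitrary bounded $C^2$ domain, for any fixed $\lambda\in\mathbb R$, as $\mu\to+\infty$. If $h(x,s)\sim q(x)|s|^{p-2}s$ as $s\to0$, with $q>0$ and any $p>2$, the number of sign-changing solutions tends to infinity. Neither oddness of $h$ nor symmetry of the domain is needed. For odd $h$ of power type, there are at least $c\mu^{N/p}$ sign-changing solutions with each sign of the energy. We also show that the large positive solution is unique and converges to the distance function at the exact rate $1/\mu$, and we determine when it is the only positive solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected $C^2$ domain, and fix $\lambda\in\mathbb R$. We consider
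$$
-\mathcal Mu:=-\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=\lambda u+\mu h(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .\tag{P}
$$
Here $h$ is a Carathéodory function, bounded for bounded $s$. The model case is $h=|s|^{p-2}s$ with $p>2$.

Call $u$ *spacelike* if $u\in W^{2,r}(\Omega)$ for some $r>N$, $u=0$ on $\partial\Omega$, and $\|\nabla u\|_\infty<1$. A *solution* is a spacelike function satisfying the equation a.e. A function is *nodal* if it changes sign. With $H(x,s)=\int_0^sh(x,t)\,dt$, the energy is
$$
I(u)=\Psi(u)-\frac\lambda2\int u^2-\mu\int H(x,u),\qquad \Psi(u)=\int\Big(1-\sqrt{1-|\nabla u|^2}\Big).
$$
We write $d=\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)$, and $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$.

### Known results

Positive solutions in general domains were obtained in [COOR, BJM]. In particular, the model problem has two of them when $\lambda\le0$ and $\mu$ is large.

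Boscaggin, Colasuonno and Ziegele [BCZ1] assume $h(x,s)s>0$ and $H=o(s^2)$ near $0$. For $\lambda$ outside the Dirichlet spectrum and $\mu$ large, they find a global minimizer and one solution of positive energy. In the model case the positive minimizer tends to $d$ and the second solution tends to $0$. At an eigenvalue their result needs $p\le4$.

Boscaggin and Ziegele [BZ] treat **odd** $h$ and all $\lambda\ge0$. For $\mu$ large they obtain any prescribed number of pairs of solutions with each sign of the energy. They give no growth rate in $\mu$, and these Dirichlet solutions are not shown to be nodal.

Without oddness, arbitrarily many nodal solutions are known for **radial** problems [BG, BCZ1]. Their limits as $\mu\to\infty$ are described in [BCZ2]. Uniqueness of the positive solution in a general domain is known for $\mu=0$ [BFMST].

### New results

Fix $p>2$ and a positive $q\in C(\overline\Omega)$. Our hypothesis is that, for some $\Theta\ge1$ and $s_0>0$,
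$$
q(x)|s|^p\le h(x,s)s\le\Theta\,q(x)|s|^p\qquad\text{for }|s|\le s_0 .\tag{H}
$$
We say that (H) holds *globally* if $s_0\ge\max d$. Put
$$
\kappa=\max\Big\{\frac2{p-2},\frac Np\Big\}.
$$
Positive constants $c,C$ never depend on $\mu$.

**Theorem 1 (no symmetry).** *There are numbers $\Theta_m\in(1,\infty]$, $m\ge1$, depending only on $m,\Omega,\lambda,p,q$, with $\Theta_1=\infty$ and the following property. If (H) holds with $\Theta<\Theta_m$, then for all large $\mu$ problem (P) has $m$ nodal solutions with distinct energies, and they satisfy*
$$
c\mu^{-\kappa}\le I(u)\le C\mu^{-\kappa},\qquad \|u\|_\infty\le C\mu^{-1/(N+p)}.
$$
*In particular, if $h(x,s)/(|s|^{p-2}s)\to q(x)$ uniformly as $s\to0$, then the number of nodal solutions tends to infinity as $\mu\to\infty$.*

Resonant $\lambda$ and supercritical $p$ are allowed. The last assertion covers every real-analytic $h=h(s)$ with $h'(0)=0$ and $h(s)s>0$ for small $s\neq0$, for example $s^3+s^4$ or $s^2(e^s-1)$.

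**Theorem 2 (odd nonlinearities).** *Let $h$ be odd in $s$ and let (H) hold globally, with any $\Theta$. For all large $\mu$:*

**(a)** *Problem (P) has at least $c\mu^{N/p}$ pairs of nodal solutions of positive energy. They satisfy $\|u\|_\infty\le C\mu^{-1/(N+p)}$.*

**(b)** *It has distinct pairs of nodal solutions $\pm u_{\mu,k}$, $1\le k\le c\mu^{N/p}$, such that, with constants independent of $k$,*
$$
-C\mu k^{-p/N}\le I(u_{\mu,k})\le-c\mu k^{-p/N}.
$$

*For fixed $k$, every uniform limit point $u$ of $u_{\mu,k}$ as $\mu\to\infty$ is nodal, satisfies $|\nabla u|=1$ a.e. on $\{u\ne0\}$, and has $ck^{-p/N}\le\int|u|^p\le Ck^{-p/N}$.*

**Theorem 3 (positive solutions).** *Let (H) hold globally, with any $\Theta$. Assume $|h(x,s)-h(x,t)|\le Cs^{p-2}(s-t)$ for $0\le t\le s\le\max d$. There is $C_0$ such that, for all large $\mu$:*

**(a)** *Problem (P) has exactly one positive solution $u_\mu$ with $\|u_\mu\|_\infty>C_0\mu^{-1/p}$, and*
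$$
c/\mu\le\|d-u_\mu\|_\infty\le C/\mu .
$$

**(b)** *It is the only positive solution if and only if either $\lambda>\lambda_1$, or $\lambda=\lambda_1$ and $p\le4$.*

All three theorems apply to the model problem for every $\lambda\in\mathbb R$ and $p>2$, and together they contain [BCZ1, Theorem 1.1]. For general $h$, the power-type condition (H) is stronger than the condition $H=o(s^2)$ in [BCZ1, BZ]. It is the condition at zero used in the radial results of [BCZ1, BCZ2].

**Methods.** Theorem 1 uses the half-ball argument of perturbation from symmetry [BB, St, Ra]; see also [DL]. Truncating $h$ away from zero when a parameter is large is as in [CW], and nodal information comes from invariant cones, as in [LS]. The main work is to show that the min-max levels of the even problem are asymptotically stable when $\mu$ is multiplied by a constant near $1$. We do this through a limit functional, which need not satisfy any compactness condition. Theorem 2 uses min-max classes of Clark and Benci type [Cl, Be].

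## 2. Tools

Let $K$ be the convex set of $1$-Lipschitz functions on $\mathbb R^N$ that vanish outside $\Omega$. We give it the metric of $\|u\|:=\|\nabla u\|_2$, in which $I$ is continuous. Every $u\in K$ satisfies $|u|\le d$, and $K$ is compact for uniform convergence. Put
$$
P=\{u\in K:u\ge0\},\qquad W=P\cup(-P),\qquad \varepsilon=\mu^{-1/p},\qquad f(x,s)=\lambda s+\mu h(x,s).
$$
For compactly supported $1$-Lipschitz functions and $r\ge1$,
$$
\|u\|_\infty^{N+r}\le C_{N,r}\int|u|^r.\tag{2.1}
$$
Hence convergence in $K$ implies uniform convergence. Also,
$$
\Big|I(u)+\mu\int H(x,u)\Big|\le C\qquad(u\in K).\tag{2.2}
$$
If (H) holds globally, these two estimates give
$$
I(u)\ge0\ \Longrightarrow\ \|u\|_\infty\le C\mu^{-1/(N+p)}.\tag{2.3}
$$

We use [BJM, Theorem 2.1], which rests on [BS]. It states that $I$ attains its minimum on $K$ at a solution, and that $u\in K$ is a solution if and only if
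$$
\Psi(v)-\Psi(u)\ge\int f(x,u)(v-u)\qquad\text{for all }v\in K.\tag{2.4}
$$
By (H), $|f(x,s)|\le L|s|$ for $|s|\le\max d$, with $L=L(\mu)$. By the strong maximum principle, a nonzero solution in $P$ is therefore positive in $\Omega$.

Let $Q(u)=\int(|\nabla u|^2-\lambda u^2)$, and let $H_0^1(\Omega)=E^-\oplus E^0\oplus E^+$ be the spectral splitting according to the sign of $Q$. The spaces $E^-$ and $E^0$ are finite-dimensional and lie in $C^1(\overline\Omega)$.

Since $\Omega$ is $C^2$, we can fix $r_0>0$ with these properties:

- The signed distance is $C^2$ on the closed $r_0$-neighbourhood of $\partial\Omega$.
- The set $\{d>t\}$ is connected for $0<t\le r_0$.
- For each $x\in\Omega$ there is $y$ with
$$
d(y)\ge r_0,\qquad d(y)=d(x)+|x-y|.\tag{2.5}
$$

**Lemma 2.1 (deformation).** *Fix $\mu$, and assume only that $|f(x,s)|\le L|s|$ for $|s|\le\max d$. Let $0\notin[a,b]$. Let $O\subset K$ be an open set containing all nodal solutions with energy in $[a,b]$. There are $\delta>0$ and a homotopy $\eta_t:K\to K$, $0\le t\le1$, with $\eta_0=\mathrm{id}$, such that:*

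1. *$I\circ\eta_t\le I$ and $\eta_t(\pm P)\subset\pm P$. If $f$ is odd, so is $\eta_t$.*
2. *If $u\notin O$ and $a-\delta\le I(u)\le b+\delta$, then $\eta_1u\in W$ or $I(\eta_1u)\le I(u)-2\delta$.*
3. *If no solution in $W$ has energy in $[a,b]$, the second alternative in 2 always holds.*

*Proof.* Let $Tu$ be the minimizer on $K$ of
$$
\Phi_u(v)=\Psi(v)+\frac L2\|v-u\|_2^2-\int f(x,u)v .
$$
Since $\Psi-\frac12\|\cdot\|^2$ is convex, $Tu$ is unique and
$$
\Phi_u(v)\ge\Phi_u(Tu)+\tfrac12\|v-Tu\|^2\qquad(v\in K).\tag{2.6}
$$
By convexity and (2.4), the fixed points of $T$ are the solutions. If $u\ge0$, then $f(x,u)+Lu\ge0$, so $\Phi_u(|v|)\le\Phi_u(v)$ and $Tu\ge0$. Similarly $T(-P)\subset-P$.

Adding two instances of (2.6) gives
$$
\|Tu-Tu'\|\le C\|f(x,u)+Lu-f(x,u')-Lu'\|_2 .
$$
So $T$ turns uniform convergence into convergence in $K$. Hence every sequence with $\|u_n-Tu_n\|\to0$ has a subsequence converging in $K$ to a solution.

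Convexity of $\Psi$ and (2.6) with $v=u$ give
$$
I(u+t(Tu-u))\le I(u)-\tfrac t2\|u-Tu\|^2+o(t)\qquad(t\downarrow0).\tag{2.7}
$$
The remainder is uniform on $K$. Indeed, it is at most $Ct\int\omega(x,Ct)\,dx$, where $\omega(x,\cdot)$ is the modulus of continuity of $f(x,\cdot)$ on $[-\max d,\max d]$.

Let $Z^\pm$ be the compact sets of solutions in $\pm P$ with energy in $[a,b]$. Their elements have a strict sign in $\Omega$, so $|\{u<0\}|\to0$ as $\operatorname{dist}(u,Z^+)\to0$. Write $u=u^+-u^-$. By the Faber–Krahn inequality there is $r>0$ such that $\|u^-\|^2\ge L\|u^-\|_2^2$ whenever $\operatorname{dist}(u,Z^+)\le2r$. For such $u$ and $0<s<1$,
$$
\frac d{ds}I(u^+-su^-)\ge s\big(\|u^-\|^2-L\|u^-\|_2^2\big)\ge0.
$$
Decrease $r$ so that the analogous statement holds for $Z^-$ and the two $2r$-neighbourhoods are disjoint. Let $\chi_\pm\in[0,1]$ be a fixed continuous function of $\operatorname{dist}(\cdot,Z^\pm)$, equal to $1$ up to distance $r$ and to $0$ beyond $2r$. Then
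$$
\rho_t(u)=(1-t\chi_-(u))u^+-(1-t\chi_+(u))u^-
$$
maps $K$ to $K$, preserves $\pm P$, and does not increase $I$.

By the compactness above, there is $\theta\in(0,r/4)$ such that
$$
u\notin O,\quad I(u)\in[a-\theta,b+\theta],\quad\|u-Tu\|\le2\theta\quad\Longrightarrow\quad\operatorname{dist}(u,Z^+\cup Z^-)<r/2 .\tag{2.8}
$$
Let $\chi(u)\in[0,1]$ be a continuous function of $\|u-Tu\|$, equal to $0$ below $\theta$ and to $1$ above $2\theta$. Put $\sigma_t(u)=u+tt_0\chi(u)(Tu-u)$. For small $t_0\in(0,1)$, (2.7) gives
$$
I(\sigma_tu)\le I(u)-tt_0\chi(u)\theta^2/4.
$$

Take $\eta_t=\rho_t\circ\sigma_t$ and $\delta=\min\{\theta,t_0\theta^2/8\}$. Property 1 is clear. Let $u$ be as in 2. If $\|u-Tu\|>2\theta$, the energy drops by at least $2\delta$. Otherwise (2.8) shows that $Z^+\cup Z^-$ is nonempty and that $\sigma_1u$ is within $r$ of it, so $\eta_1u\in W$. ∎

**Lemma 2.2 (barrier).** *Let $u$ be spacelike, $B=B_R(y)\subset\Omega$, and $\Lambda>0$. Suppose*
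$$
-\mathcal Mu\ge\Lambda\big(\mathbf 1_{B_{R/4}(y)}-\tfrac12\,4^{-N}\big)\quad\text{in }B.
$$
*Then $u>\min_{\partial B}u$ in $B$, and $u(y)\ge\min_{\partial B}u+R-C_N/\Lambda$.*

*Proof.* Write the right-hand side as $g(|x-y|)$. For $0<r\le R$,
$$
j(r):=r^{1-N}\int_0^rt^{N-1}g(t)\,dt\ge c_N\Lambda r,\qquad c_N=4^{-N}/(2N).
$$
The function $v(x)=\int_{|x-y|}^Rj/\sqrt{1+j^2}\,dr$ solves $-\mathcal Mv=g$, is positive in $B$, and vanishes on $\partial B$. Moreover,
$$
R-v(y)\le\int_0^\infty\frac{dr}{1+c_N^2\Lambda^2r^2}=\frac{C_N}\Lambda .
$$
Testing with $(v+\min_{\partial B}u-u)^+$ and using the strict monotonicity of $\xi\mapsto\xi/\sqrt{1-|\xi|^2}$ gives $u\ge v+\min_{\partial B}u$. ∎

**Lemma 2.3.** *There are $\Lambda_0,\delta_0>0$, depending only on $\Omega$, such that no positive spacelike $u$ satisfies both $\|u\|_\infty\le\delta_0$ and $-\mathcal Mu\ge\lambda_1u+\Lambda_0u^3$.*

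*Proof.* Suppose $u$ is such a function. Let $\varphi>0$ be the first eigenfunction, with $\|\nabla\varphi\|_\infty=1$. For $0<t\le\frac14$ put
$$
r=\min\{u/\varphi,t\},\qquad\phi=(t\varphi-u)^+=\varphi(t-r),\qquad X=\int\varphi^2|\nabla r|^2.
$$
The functions $\varphi r^j$, $j=1,2,3$, are Lipschitz and vanish on $\partial\Omega$. Testing the equation for $\varphi$ with $\varphi r$ and $\varphi r^2$ gives
$$
\int(\nabla u\cdot\nabla\phi-\lambda_1u\phi)=-X.
$$

On $\{\phi>0\}$ we have $\nabla u\cdot\nabla\phi\le|\nabla u|(t-|\nabla u|)$ and $|\nabla u|\le r+\varphi|\nabla r|$. Hence, on this set,
$$
\Big(\frac1{\sqrt{1-|\nabla u|^2}}-1\Big)\nabla u\cdot\nabla\phi\le t|\nabla u|^3\,\mathbf 1_{\{|\nabla u|\le t\}}\le8tr^3+4t^2\varphi^2|\nabla r|^2.
$$
Testing the inequality for $u$ with $\phi$ now yields
$$
\Lambda_0\int u^3\phi+\tfrac34X\le8t\int r^3.\tag{2.9}
$$

Testing the equation for $\varphi$ with $\varphi r^3$ and using Young's inequality gives
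$$
\int\big(\tfrac12|\nabla\varphi|^2-\lambda_1\varphi^2\big)r^3\le\tfrac92tX .
$$
By Hopf's lemma, the bracket is bounded below by a positive constant outside some open $\Omega'\Subset\Omega$. Thus $\int r^3\le CtX+C\int_{\Omega'}r^3$.

Fix $t$ small. Then (2.9) gives $\Lambda_0\int u^3\phi\le C\int_{\Omega'}r^3$. If $\delta_0$ is small, $u\le t\varphi/2$ on $\Omega'$, so $u^3\phi\ge cr^3>0$ there. This is a contradiction for large $\Lambda_0$. ∎

## 3. Proof of Theorem 1

For $\pm s>s_0$, replace $h(x,s)$ by $h(x,\pm s_0)(|s|/s_0)^{p-1}$. Then (H) holds for all $s$. By (2.3), for large $\mu$ every positive-energy solution of the modified problem solves the original one, with the same energy and the required sup bound. We may therefore assume
$$
J_{\Theta\mu}\le I\le J_\mu,\qquad\text{where}\quad J_\mu(u)=\Psi(u)-\frac\lambda2\int u^2-\frac\mu p\int q|u|^p .\tag{3.1}
$$

### 3.1. The limit functional

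Let $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. We define convex sets $\mathcal X_R$ with the $H^1$ topology, their union $\mathcal X=\bigcup_{R>0}\mathcal X_R$, a functional $\mathcal J=\mathcal A-\mathcal B$ on $\mathcal X$, and dilations $z\mapsto s\star z$ for $s>0$.

**Case $p\le2^*$.** Here $\kappa=2/(p-2)$. Put $\mathcal X_R=RK$ and, for $z=U\in\mathcal X$,
$$
\mathcal A(z)=\tfrac12Q(U),\qquad\mathcal B(z)=\tfrac1p\int q|U|^p,\qquad s\star z=s^{1/2}U.
$$

**Case $p>2^*$.** Here $\kappa=N/p$, so $\mu^\kappa=\varepsilon^{-N}$. Put
$$
\nu=\max\{N/4,\ 1+N/p\}.
$$
Let $\alpha=1$ if $\nu=N/4$, and $\alpha=0$ otherwise. Let $\beta=1$ if $\nu=1+N/p$, and $\beta=0$ otherwise. The set $\mathcal X_R$ consists of triples $z=(e,v,U)$, where $e\in E^-$, $v\in E^0$, and $U$ is $1$-Lipschitz on $\mathbb R^N$ and vanishes outside $B_R(0)$. Set
$$
\mathcal A(z)=\frac12Q(e)+\frac\alpha8\int_\Omega|\nabla v|^4+\Psi(U),\qquad
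\mathcal B(z)=\frac\beta p\int_\Omega q|v|^p+\frac{\max q}p\int_{\mathbb R^N}|U|^p,
$$
$$
s\star z=\big(s^{1/2}e,\ s^{\nu/N}v,\ s^{1/N}U(s^{-1/N}\,\cdot)\big),
$$
where $\Psi(U)$ is an integral over $\mathbb R^N$. The component $v$ is present only at resonance.

In both cases,
$$
\mathcal A(s\star z)=s\,\mathcal A(z),\qquad\mathcal B(s\star z)=s^{1+1/\kappa}\,\mathcal B(z).\tag{3.2}
$$

If $\lambda\le\lambda_1$, call a point of $K$ or $\mathcal X$ *exempt* if its components are all nonnegative functions or all nonpositive functions. If $\lambda>\lambda_1$, no point is exempt.

Let $F$ be a continuous even functional on $K$ or $\mathcal X$. A *$k$-family for $F$* is an odd continuous map $g$ from a compact symmetric neighbourhood $D$ of $0\in\mathbb R^k$ into $K$, respectively into some $\mathcal X_R$, such that $F\circ g<0$ on $\partial D$. Its *height* is
$$
\sup\big(\{0\}\cup\{F(g(y)):y\in D,\ g(y)\text{ not exempt}\}\big).
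$$
Let $\gamma_k(F)$ be the infimum of these heights, and put $\gamma_k=\gamma_k(\mathcal J)$. For $k=0$ we have $D=\{0\}$, $\partial D=\emptyset$ and $\gamma_0=0$. Applying (3.2) with $s=(A/B)^\kappa$ gives
$$
\gamma_k(A\mathcal A-B\mathcal B)=A(A/B)^\kappa\gamma_k\qquad(A,B>0).\tag{3.3}
$$

**Lemma 3.1.** *For every $k$-family $g$ for $\mathcal J$ there is a continuous map $\hat g$ from $D\times[0,1]$ into some $\mathcal X_{R'}$ such that $\hat g(\cdot,0)=g$ and $\mathcal J\circ\hat g<0$ on*
$$
\Sigma=(\partial D\times[0,1])\cup(D\times\{1\}).
$$
*Consequently $\gamma_k<\infty$ for all $k$.*

*Proof.* If $p\le2^*$, choose $z_0\in\mathcal X\setminus\{0\}$ with $-z_0/\|z_0\|$ outside the compact set $\{g(y)/\|g(y)\|:y\in\partial D\}$. This is possible because $\mathcal X$ is an infinite-dimensional vector space. If $p>2^*$ and $g(D)\subset\mathcal X_R$, take $z_0=(0,0,U_0)\in\mathcal X$ with $U_0\ne0$ supported outside $B_R(0)$.

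Put $z(y,t)=(1-t)g(y)+tz_0$. For small $t_1>0$ we have $\mathcal J(z)<0$ on $\Sigma\cap\{t\le t_1\}$. On the compact set $\Sigma\cap\{t\ge t_1\}$ we have $\mathcal B(z)>0$. By (3.2), $\hat g(y,t)=(1+Mt)\star z(y,t)$ works for large $M$.

The odd extension of $\hat g$ to $D\times[-1,1]$ is a $(k+1)$-family, so the last claim follows by induction. ∎

**Lemma 3.2.** *$\gamma_k\to\infty$ as $k\to\infty$.*

*Proof.* Let $r=\min\{p,2^*\}$ and $\omega>0$. We first construct an odd continuous map $\Lambda_1$, with values in a finite-dimensional space, such that
$$
\Lambda_1(U)=0\ \Longrightarrow\ \|U\|_r\le\omega\|U\|.\tag{3.4}
$$
If $p<2^*$, the embedding $H_0^1(\Omega)\subset L^p$ is compact, so we can project onto sufficiently many eigenfunctions.

If $p\ge2^*$, we use the refined Sobolev inequality [GMO] and the wavelet characterization of $\dot H^1$ and $\dot B^{1-N/2}_{\infty,\infty}$ [Me]. They give linear functionals $\ell_1,\ell_2,\dots$ on $H^1(\mathbb R^N)$, the $\dot H^1$-normalized wavelet coefficients, such that
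$$
\sum_j\ell_j(U)^2\le C\|U\|^2,\qquad\|U\|_{2^*}\le C\|U\|^{1-2/N}\sup_j|\ell_j(U)|^{2/N}.
$$
For $\theta>0$ put
$$
b_j(U)=\operatorname{sgn}(\ell_j(U))\,\big(|\ell_j(U)|-\theta\|U\|\big)^+ .
$$
At most $n=\lceil C\theta^{-2}\rceil$ of these numbers are nonzero. The map $U\mapsto(b_j(U))_j$ is Lipschitz into $\ell^\infty$, and hence, by this sparsity, into $\ell^1$. Define
$$
\Lambda_1(U)=\Big(\sum_jj^{-i}b_j(U)\Big)_{i=0}^{n-1}.
$$
If $\Lambda_1(U)=0$, all $b_j(U)$ vanish, because Vandermonde matrices are invertible. This gives (3.4) for small $\theta$.

Enlarge $\Lambda_1$ to an odd map $\Lambda:\mathcal X\to\mathbb R^{n'}$, continuous on each $\mathcal X_R$, by adding these components:

- the integral $\int U$;
- if $p>2^*$, the coordinates of $e$ and $v$;
- if $p\le2^*$, the coefficients of $U$ along the eigenfunctions with eigenvalue at most $2\lambda$.

Fix $M>0$, and suppose $\Lambda z=0$ and $\|U\|\le M$. Then $\mathcal A(z)\ge\frac14\|U\|^2$. If $p>2^*$ and $\omega M$ is small, (2.1) and (3.4) give $\|U\|_\infty\le1$. So in all cases
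$$
\mathcal B(z)\le C\|U\|_r^r\le C\omega^rM^{r-2}\|U\|^2.
$$
Choosing $\omega=\omega(M)$ small, we get $\mathcal J(z)\ge\frac18\|U\|^2$.

Let $g$ be a $k$-family with $k>n'$, and let $U(y)$ be the $U$-component of $g(y)$. Put $D'=\{y\in D:\|U(y)\|\le M\}$. By the Borsuk–Ulam theorem, $\Lambda g(y)=0$ for some $y\in\partial D'$. Then $\mathcal J(g(y))\ge0$, so $y\notin\partial D$, and hence $\|U(y)\|=M$. Since $\int U(y)=0$, the point $g(y)$ is not exempt. Thus $\gamma_k\ge M^2/8$. ∎

### 3.2. Comparison with the limit

**Lemma 3.3.** *Let $\mathcal C\subset\mathcal X_R$ be compact and symmetric. For large $\mu$ there are odd continuous maps $\Xi_\mu:\mathcal C\to K$, taking exempt points to exempt points, such that $\mu^\kappa J_\mu\circ\Xi_\mu\to\mathcal J$ uniformly on $\mathcal C$.*

*Proof.* If $p\le2^*$, take $\Xi_\mu U=\mu^{-1/(p-2)}U$.

If $p>2^*$, choose $x_\mu\in\Omega$ with $q(x_\mu)\to\max q$ and $d(x_\mu)/\varepsilon\to\infty$. Put
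$$
\phi=\varepsilon^{N/2}e+\varepsilon^\nu v,\qquad\Xi_\mu z=\phi+(1-\varepsilon)\,\varepsilon\,U\Big(\frac{x-x_\mu}\varepsilon\Big).
$$
Since $\|\phi\|_{C^1}=o(\varepsilon)$, we have $\Xi_\mu z\in K$.

We have $Q(\phi)=\varepsilon^NQ(e)$. Because $N/2>1+N/p$,
$$
\varepsilon^{-N/4}\phi\to\alpha v,\qquad\varepsilon^{-1-N/p}\phi\to\beta v\qquad\text{in }C^1(\overline\Omega).
$$
The expansion $1-\sqrt{1-t^2}=\frac12t^2+\frac18t^4+O(t^6)$ then gives $\varepsilon^{-N}J_\mu(\phi)\to\mathcal J(e,v,0)$.

Outside $B_{R\varepsilon}(x_\mu)$ the functions $\Xi_\mu z$ and $\phi$ agree. Inside this ball the integrand of $J_\mu(\phi)$ is $o(1)$. The integrand of $J_\mu(\Xi_\mu z)$ there is
$$
1-\sqrt{1-|\nabla U|^2}-\frac{\max q}p|U|^p+o(1),
$$
evaluated at $(x-x_\mu)/\varepsilon$. All errors are uniform on $\mathcal C$, and the claim follows. ∎

**Lemma 3.4.** *Let $0<a<\gamma_k$ and $b>0$. For all large $\mu$, there is no $k$-family $g$ for $\mu^\kappa J_\mu$ that has height at most $a$ and satisfies $\mu^\kappa J_\mu\circ g\le b$.*

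*Proof.* If $p\le2^*$, this follows from $\mu^\kappa J_\mu(u)\ge\mathcal J(\mu^{1/(p-2)}u)$.

Let $p>2^*$. By (3.3), fix $\theta\in(0,\frac12)$ such that
$$
\mathcal J_\theta:=(1-\theta)\mathcal A-(1+2\theta)\mathcal B\quad\text{satisfies}\quad\gamma_k(\mathcal J_\theta)>a.
$$
We will choose $M$ large, then $\delta$ small, then $\mu$ large. Put $\tau=\delta\varepsilon$. For $u\in K$ let
$$
u_\flat=\max\{-\tau,\min\{u,\tau\}\},\qquad u_\sharp=u-u_\flat,\qquad U(x)=\varepsilon^{-1}u_\sharp(\varepsilon x).
$$
Write $u_\flat=\varepsilon^\nu v+\varepsilon^{N/2}w$ with $v\in E^0$ and $w\in E^-\oplus E^+$. Let $e$ be the $E^-$-component of $w$. Define
$$
\Pi u=(2e,v,U),\qquad S(u)=\alpha\|v\|^4+\beta\|v\|^p+\|w\|^2 .
$$
Both maps are continuous, $\Pi$ is odd, and $S$ is even. The map $\Pi$ takes exempt points to exempt points. Indeed, for $\lambda\le\lambda_1$ we have $E^-=0$, and $E^0$ is zero or spanned by a positive function.

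We claim that, with $c_0>0$ independent of $M$ and $\delta$,
$$
S(u)\le M\ \Longrightarrow\ \varepsilon^{-N}J_\mu(u)\ge\mathcal J_\theta(\Pi u)+c_0\theta S(u).\tag{3.5}
$$
Below, $o(1)$ is uniform on $\{S\le M\}$ as $\mu\to\infty$. On this set $v$ is bounded, since $\max\{\alpha,\beta\}=1$.

*Gradient terms.* At almost every point, one of $\nabla u_\flat$ and $\nabla u_\sharp$ vanishes. Hence
$$
\varepsilon^{-N}\Big(\Psi(u)-\frac\lambda2\int u_\flat^2\Big)\ge\Psi(U)+\frac12Q(w)+\frac{\varepsilon^{-N}}8\int|\nabla u_\flat|^4 .
$$
The spectral splitting gives $\frac12Q(w)\ge Q(e)+c_1\|w\|^2$, with $c_1=c_1(\Omega,\lambda)>0$. If $\alpha=1$, convexity gives
$$
\varepsilon^{-N}\int|\nabla u_\flat|^4=\int|\nabla v+\varepsilon^{N/4}\nabla w|^4\ge\int|\nabla v|^4-C\varepsilon^{N/4}\|v\|^3\|w\|.
$$
The last term is $o(1)S(u)$. If $\alpha=0$, we drop the quartic term.

*Potential terms.* Since $\nu>1$, we have $|\varepsilon^\nu v|\le\tau/2$ for large $\mu$. Thus $|\varepsilon^{N/2}w|\le2\tau$ everywhere. Where $u_\sharp\ne0$, we also have $|u_\flat|=\tau\le2|\varepsilon^{N/2}w|$. It follows that
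$$
|u|\le\max\{|\varepsilon^\nu v|,|u_\sharp|\}+2|\varepsilon^{N/2}w|,
$$
and so
$$
|u|^p\le(1+\tfrac\theta2)\big(|\varepsilon^\nu v|^p+|u_\sharp|^p\big)+C_\theta|\varepsilon^{N/2}w|^p .
$$
By Sobolev's inequality,
$$
\varepsilon^{-N}\mu\int|\varepsilon^{N/2}w|^p\le C\varepsilon^{-N-p}\tau^{p-2^*}\varepsilon^{N2^*/2}\|w\|^{2^*}=C\delta^{p-2^*}\|w\|^{2^*}.
$$
Moreover,
$$
\varepsilon^{-N}\mu\int q|\varepsilon^\nu v|^p=\beta\int q|v|^p+o(1)S(u).
$$
This is exact if $\beta=1$. If $\beta=0$, it holds because then $\alpha=1$ and $p>4$. Finally, $0\le u^2-u_\flat^2\le\tau^{2-p}|u|^p$ and $\tau^{2-p}=o(\mu)$. Therefore
$$
\varepsilon^{-N}\int\Big(\frac\lambda2(u^2-u_\flat^2)+\frac\mu pq|u|^p\Big)\le(1+\theta)\mathcal B(\Pi u)+C_{\theta,M}\,\delta^{p-2^*}\|w\|^2+o(1)S(u).
$$

Choose $\delta$ with $C_{\theta,M}\delta^{p-2^*}\le c_1/2$. Since $Q(e)\le0$, we have $Q(e)\ge\frac{1-\theta}2Q(2e)$. The two groups of estimates give
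$$
\varepsilon^{-N}J_\mu(u)-\mathcal J_\theta(\Pi u)\ge\frac{c_1}2\|w\|^2+\frac{\theta\alpha}8\int|\nabla v|^4+\frac{\theta\beta}p\int q|v|^p-o(1)S(u).
$$
This proves (3.5), because $E^0$ is finite-dimensional.

Take $M$ with $c_0\theta M>b$. Suppose $g$ is a family as in the statement, and put $D'=\{y\in D:S(g(y))\le M\}$. A point of $\partial D'$ lies in $\partial D$ or has $S(g(y))=M$. In both cases (3.5) gives $\mathcal J_\theta(\Pi g(y))<0$. So $\Pi\circ g|_{D'}$ is a $k$-family for $\mathcal J_\theta$. By (3.5) its height is at most $a$, a contradiction. ∎

### 3.3. Removing the symmetry

**Proposition 3.5.** *Let $k\ge0$ and $a>\gamma_k$. There is $b>a$, independent of $h$ and $\Theta$, with the following property. If $\Theta^\kappa a<\gamma_{k+1}$, then for all large $\mu$ there is a nodal solution with $a\le\mu^\kappa I(u)\le b$.*

*Proof.* Choose a $k$-family $g$ for $\mathcal J$ of height less than $a$. Take $\hat g$ from Lemma 3.1, and fix $b>\max\{a,\max\mathcal J\circ\hat g\}$. Apply Lemma 3.3 to the union of the images of $\pm\hat g$, and put $G=\Xi_\mu\circ\hat g$. By (3.1), for large $\mu$:

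- $\mu^\kappa I\circ G\le b$ everywhere, and $I\circ G<0$ on $\Sigma$;
- $G(\cdot,0)$ is odd, and each of its values is exempt or has $\mu^\kappa I<a$.

Suppose no nodal solution has $\mu^\kappa I\in[a,b]$. If $\lambda>\lambda_1$ and $\mu$ is large, no solution in $W$ has such an energy either. Indeed, its absolute value would be small by (2.3), and would satisfy
$$
-\mathcal M|u|\ge\lambda|u|\ge\lambda_1|u|+\Lambda_0|u|^3,
$$
contrary to Lemma 2.3.

Apply Lemma 2.1 to $[a\mu^{-\kappa},b\mu^{-\kappa}]$ with $O=\emptyset$. For large $n$, the iterate $\eta_1^n$ sends each point of $\{\mu^\kappa I\le b\}$ to a point that is exempt or has $\mu^\kappa I<a$. Define
$$
\tilde G(y,t)=\begin{cases}\eta_t^n(G(y,0)),&0\le t\le1,\\ \eta_1^n(G(y,t-1)),&1\le t\le2.\end{cases}
$$
Every value of $\tilde G$ has $\mu^\kappa I\le b$, and is exempt or has $\mu^\kappa I<a$. Also $I\circ\tilde G<0$ when $y\in\partial D$ or $t=2$.

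Since $\tilde G(\cdot,0)$ is odd, $\tilde G$ extends to an odd continuous map on $D\times[-2,2]$. The functional $F=(\Theta\mu)^\kappa J_{\Theta\mu}$ is even, and $F\le\Theta^\kappa\mu^\kappa I$. So the extension is a $(k+1)$-family for $F$, of height at most $\Theta^\kappa a<\gamma_{k+1}$, on which $F\le\Theta^\kappa b$. For large $\mu$ this contradicts Lemma 3.4. ∎

*End of the proof of Theorem 1.* Put $b_0=0$. Given $b_{i-1}$, Lemma 3.2 and $\gamma_0=0$ provide $k_i$ with
$$
\gamma_{k_i}\le b_{i-1}<\gamma_{k_i+1}.
$$
Choose $a_i\in(b_{i-1},\gamma_{k_i+1})$, and let $b_i$ be given by Proposition 3.5 for $(k_i,a_i)$. The intervals $[a_i,b_i]\subset(0,\infty)$ are disjoint. For $m\ge2$ we can therefore take
$$
\Theta_m=\min_{1\le i\le m}\big(\gamma_{k_i+1}/a_i\big)^{1/\kappa}>1 .
$$
For $m=1$ every $\Theta$ is allowed, because $a_1>0$ can be chosen arbitrarily small.

For the last assertion, replace $(h,\mu)$ by $(th,\mu/t)$ with $1<t<\Theta_m^{1/2}$. Then (H) holds with $\Theta=t^2$ and small $s_0$. ∎

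## 4. Proof of Theorem 2

We write $\operatorname{gen}$ for the Krasnosel'skii genus.

**Test maps.** For each $k\ge1$, $\Omega$ contains $2k$ disjoint balls $B_r(x_j)$ with $r=ck^{-1/N}$. On the $k$-dimensional space of real polynomials $\pi$ of degree less than $k$, define
$$
g_k(\pi)=\sum_{j=1}^{2k}\max\{-1,\min\{\pi(j),1\}\}\,(r-|x-x_j|)^+\in K .
$$
This map is odd and continuous. A nonzero $\pi$ has at most $k-1$ zeros. By compactness of the unit sphere, there is a large closed ball $D_k$, centred at $0$, such that each $\pi\in\partial D_k$ has $|\pi(j)|\ge1$ for at least $k+1$ indices $j$. By (2.2), on $\partial D_k$,
$$
I\circ g_k\le C-c\mu kr^{N+p}\le-c'\mu k^{-p/N}\qquad\text{for }k\le n:=\lfloor c_2\mu^{N/p}\rfloor,\tag{4.1}
$$
provided $c_2>0$ is small.

**Negative levels.** Let $\Gamma_k^-$ be the class of compact symmetric sets $A\subset\{I<0\}$ with $\operatorname{gen}A\ge k$. For $2\le k\le n$ put
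$$
c_k^-=\inf_{A\in\Gamma_k^-}\ \sup_{A\setminus W}I .
$$
Since $g_k(\partial D_k)\in\Gamma_k^-$, we have $c_k^-\le-c'\mu k^{-p/N}$.

Choose $k-2$ points such that each point of $\Omega$ is within $Ck^{-1/N}$ of one of them or of $\partial\Omega$. Every $A\in\Gamma_k^-$ contains a function $u$ that vanishes at these points and has $\int u=0$. Then $u\notin W$ and $\|u\|_\infty\le Ck^{-1/N}$. By (2.2) and $k\le n$, we get $c_k^-\ge-C\mu k^{-p/N}$.

**Positive levels.** The space $Y=\{u\in E^+:\int u=0\}$ has finite codimension $n_0$, independent of $\mu$. By (2.1), there is $\varrho=\varrho(\mu)>0$ such that $I(u)\ge c\|u\|^2$ for $u\in K\cap Y$ with $\|u\|\le\varrho$. The set
$$
\mathbb S=\{u\in K\cap Y:\|u\|=\varrho\}
$$
is disjoint from $W$.

Let $\Gamma_k^+$ be the class of compact symmetric $A\subset K$ such that $\operatorname{gen}(A\cap\phi^{-1}(\mathbb S))\ge k$ for every odd continuous $\phi:K\to K$ with $I\circ\phi\le I$.

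We claim that $g_n(D_n)\in\Gamma_{n-n_0}^+$. Given $\phi$, put $D'=\{\pi\in D_n:\|\phi g_n(\pi)\|\le\varrho\}$. The set $\{\pi\in\partial D':\phi g_n(\pi)\in Y\}$ has genus at least $n-n_0$. By (4.1) it misses $\partial D_n$. So $g_n$ maps it into $\phi^{-1}(\mathbb S)$, which proves the claim.

Taking $\phi=\mathrm{id}$, we see that for $1\le k\le n-n_0$,
$$
c_k^+:=\inf_{A\in\Gamma_k^+}\ \sup_{A\setminus W}I\in(0,\infty).
$$

**The levels carry nodal solutions.** Fix either sign and omit it. The classes $\Gamma_k$ decrease with $k$. They are invariant under odd continuous maps that do not increase $I$. By subadditivity of the genus, if $A\in\Gamma_{k+1}$ and $O$ is open and symmetric with $\operatorname{gen}\overline O\le1$, then $A\setminus O\in\Gamma_k$.

Suppose there is no nodal solution at level $c_k$. Apply Lemma 2.1 with $a=b=c_k$ and $O=\emptyset$. Take $A\in\Gamma_k$ with $\sup_{A\setminus W}I\le c_k+\delta$. Then $\eta_1(A)\in\Gamma_k$, and $I\le c_k-\delta$ on $\eta_1(A)\setminus W$. This is a contradiction.

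Suppose next that $c_k=c_{k+1}$ and that this level has only finitely many nodal solutions. They have a symmetric open neighbourhood $O$ with $\operatorname{gen}\overline O\le1$. The same argument, applied to $A\setminus O$ with $A\in\Gamma_{k+1}$, gives a contradiction.

So we can choose distinct pairs of nodal solutions, one for each $c_k^\pm$. With (2.3) and a shift of index, this proves (a) and (b).

By (2.2), each limit point $u$ of $u_{\mu,k}$ satisfies $ck^{-p/N}\le\int|u|^p\le Ck^{-p/N}$. The remaining assertions follow from the next result, which does not need oddness.

**Proposition 4.1.** *Let (H) hold globally. Let $u_n$ solve (P) with $\mu=\mu_n\to\infty$, and let $u_n\to u$ uniformly. Then $|\nabla u|=1$ a.e. on $\{u\ne0\}$. If all $u_n$ are nodal, then $u$ is zero or nodal.*

*Proof.* Dividing (2.4) by $\mu_n$ and passing to the limit gives
$$
\int h(x,u)(v-u)\le0\qquad(v\in K).\tag{4.2}
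$$
Suppose $u$ is differentiable at $x_0$, with $u(x_0)>0$ and $|\nabla u(x_0)|<1$. On a small ball $B=B_r(x_0)$ we have $u>0$ and $m:=\min_{\partial B}u>u(x_0)-r$. Replacing $u$ in $B$ by $\max\{u,m+r-|x-x_0|\}$ contradicts (4.2). The case $u(x_0)<0$ is symmetric.

Now let the $u_n$ be nodal, and suppose $u\ge0$ and $u\not\equiv0$; the case $u\le0$ is symmetric. Taking $v=d$ in (4.2) shows that $u=d$ on $\{u>0\}$. Since $\Omega$ is connected, $u=d$.

Let $x_n\in\Omega$ be a point of negative minimum of $u_n$, and let $y_n$ be given by (2.5). Put $R=d(y_n)$. Then $f(x,u_n)\ge c\mu_n$ on $B_{R/4}(y_n)$, while $f(x,u_n)\ge-o(\mu_n)$ in $\Omega$. For large $n$, Lemma 2.2 gives $u_n>\min_{\overline\Omega}u_n$ in $B_R(y_n)$. This ball contains $x_n$, a contradiction. ∎

**Remark.** Assume only the hypotheses of [BZ]: $h$ is odd, $h>0$ for $s>0$, and $H=o(s^2)$ uniformly. Assume also $|h|\le C|s|$ near $0$. For each fixed $n$, we still have $I\circ g_n<0$ on $\partial D_n$ when $\mu$ is large. The min-max argument above therefore gives arbitrarily many nodal pairs with each sign of the energy.

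## 5. Proof of Theorem 3

Replace $f(x,s)$ by $f(x,s^+)$ and modify $I$ accordingly. Testing with $u^-$ shows that the nonzero solutions are now exactly the positive solutions of (P).

### Step 1. Existence and the upper estimate

Let $u$ be a positive solution, and let $R_0\ge1$ be a large constant. Suppose $u(y)\ge R_0\varepsilon$, and put $R=\min\{2u(y),d(y)\}\ge R_0\varepsilon$.

On $B_{R/4}(y)$ we have $u\ge R/4$, so $f(x,u)\ge c\mu R^{p-1}-C$ there. Everywhere $f(x,u)\ge-C$. Since $\mu R^{p-1}\ge1/\varepsilon\to\infty$, Lemma 2.2 applies for large $\mu$. It gives
$$
u(y)\ge R-\frac C{\mu R^{p-1}}\ge R\Big(1-\frac C{R_0^p}\Big)\ge\frac34R ,
$$
where the last inequality fixes $R_0$. Hence $R\ne2u(y)$, so $R=d(y)$. We have shown that
$$
u(y)\ge R_0\varepsilon\ \Longrightarrow\ u(y)\ge d(y)-\frac C{\mu\,d(y)^{p-1}}\ge\frac34d(y).\tag{5.1}
$$

Put $C_0=2R_0$, and call $u$ *large* if $\|u\|_\infty>C_0\varepsilon$. By (5.1), $u$ omits the value $R_0\varepsilon$ on the connected set $\{d>C_0\varepsilon\}$. If $u$ is large, this set contains its maximum point, so $u>R_0\varepsilon$ on all of it. Then (5.1) gives $u\ge d-C/\mu$ on $\{d\ge r_0\}$. By (2.5) and the Lipschitz bound,
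$$
0\le d-u\le C/\mu\qquad\text{in }\Omega.\tag{5.2}
$$

A minimizer of $I$ has energy at most $I(d)\le C-c\mu$. Functions with $\|u\|_\infty\le C_0\varepsilon$ have energy at least $-C$. So a large solution exists, and it has negative energy.

### Step 2. Uniqueness

Let $u_1,u_2$ be large solutions and put $\phi=u_1-u_2$. By (5.2), $|\phi|\le C/\mu$. Write
$$
\xi_i=\nabla u_i,\qquad n_i=\sqrt{1-|\xi_i|^2},\qquad\sigma_i=\xi_i/n_i,
$$
$$
E=|\xi_1-\xi_2|^2+(n_1-n_2)^2=2(1-\xi_1\cdot\xi_2-n_1n_2).
$$
Direct computation gives
$$
\sigma_1\cdot\nabla\phi=n_2-n_1+\frac E{2n_1},\qquad m:=(\sigma_1-\sigma_2)\cdot\nabla\phi=\frac E2\Big(\frac1{n_1}+\frac1{n_2}\Big).
$$
Since $m\ge E$, we obtain
$$
|\nabla\phi|^2\le m,\qquad|\sigma_1\cdot\nabla\phi|\le\sqrt m+m .\tag{5.3}
$$
The second bound does not involve the size of $\sigma_1$, which is unbounded as $\mu\to\infty$.

Put
$$
\rho=u_1+\varepsilon,\qquad\zeta=\phi/\rho,\qquad Y=\int\zeta^2,\qquad Z=\mu\int\rho^{p-2}\phi^2 .
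$$
For large $\mu$ we have $u_1,u_2\le\rho$ and $|\lambda|\le\mu\rho^{p-2}$. Also $\|\zeta\|_\infty\le C/(\mu\varepsilon)=o(1)$. Testing the difference of the two equations with $\phi$ gives
$$
\int m\le CZ.\tag{5.4}
$$
Test the equation for $u_1$ with $\phi^2/\rho$. By (5.3) and (5.4),
$$
\int\frac{f(x,u_1)}\rho\phi^2+\int\frac{|\xi_1|^2}{n_1}\zeta^2=2\int\zeta\,\sigma_1\cdot\nabla\phi\le C\sqrt{YZ}+o(1)Z .
$$
Considering $u_1\ge\varepsilon$ and $u_1<\varepsilon$ separately shows that $f(x,u_1)/\rho\ge c\mu\rho^{p-2}-C\rho^{-2}$. Young's inequality then gives
$$
Z+\int\frac{|\xi_1|^2}{n_1}\zeta^2\le CY.\tag{5.5}
$$
Since $\nabla\zeta=(\nabla\phi-\zeta\xi_1)/\rho$, estimates (5.3)–(5.5) also give
$$
\int|\nabla\zeta|^2\le C\varepsilon^{-2}Y.\tag{5.6}
$$

We now show that $Y\le o(1)Y$. On $\{d\ge r_0/2\}$ we have $\rho\ge c$. So this set contributes at most $CZ/\mu\le CY/\mu$ to $Y$.

Cover the rest of $\Omega$ by the cubes $\mathcal Q$ that meet it, taken from a grid of side $\ell=\mu^{-1/2}$. Extend $\zeta$ by zero, and let $\tilde d$ be the signed distance, positive in $\Omega$. In $\mathcal Q\cap\Omega$ we have $n_1^2\le2(1-\nabla d\cdot\xi_1)$. The divergence theorem and (5.2) give
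$$
\int_{\mathcal Q\cap\Omega}n_1^2\le2\int_{\mathcal Q}\nabla\tilde d\cdot\nabla(d-u_1)\le\frac{C\ell^{N-1}}\mu=C\mu^{-1/2}|\mathcal Q| .
$$
So, for a suitable constant $C_1$, the set
$$
G=\{x\in\Omega:n_1\le C_1\mu^{-1/4}\}\cup(\mathbb R^N\setminus\Omega)
$$
fills at least half of each $\mathcal Q$. Poincaré's inequality therefore yields
$$
\int_{\mathcal Q}\zeta^2\le C\int_{\mathcal Q\cap G}\zeta^2+C\ell^2\int_{\mathcal Q}|\nabla\zeta|^2 .
$$
On $G\cap\Omega$ we have $|\xi_1|^2/n_1\ge c\mu^{1/4}$. Summing over the cubes and using (5.5) and (5.6), we find
$$
Y\le C\big(\mu^{-1}+\mu^{-1/4}+\mu^{2/p-1}\big)Y .
$$
Since $p>2$, this forces $Y=0$ for large $\mu$. Thus $u_1=u_2$.

### Step 3. The rate is sharp

Suppose $\mu\|d-u_\mu\|_\infty\to0$ along a sequence. Let $x_0$ be a maximum point of $d$, and put
$$
U_\mu(x)=\mu\big(u_\mu(x_0+x/\mu)-d(x_0)\big)\le0 .
$$
Then $-\mathcal MU_\mu\le C$. Also $U_\mu$ converges locally uniformly to the directional derivative of $d$ at $x_0$,
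$$
V(x)=\min\Big\{\frac{(x_0-b)\cdot x}{d(x_0)}:\ b\in\partial\Omega,\ |x_0-b|=d(x_0)\Big\}.
$$
The function $V$ is nonpositive and positively $1$-homogeneous, and $|\nabla V|=1$ a.e.

For $0<t\le\frac12$, test with $(U_\mu+t-t|x|)^+$. This function is at most $t$, and its positivity set $A_\mu$ lies in $B_1(0)$. For $0\le s<1$ we have $s(s-t)/\sqrt{1-s^2}\ge s^2-2t$. Hence
$$
\int_{A_\mu}|\nabla U_\mu|^2\le(C+2)\,t\,|A_\mu| .
$$
Each ray from the origin meets $\{V+t-t|x|=0\}$ once, so this set is null. Thus $\mathbf 1_{A_\mu}\to\mathbf 1_A$ a.e., where $A=\{V+t-t|x|>0\}$ has positive measure. Weak lower semicontinuity gives $|A|\le(C+2)t|A|$, which is false for small $t$. This proves (a).

### Step 4. Proof of (b)

Any other positive solution has $\|u\|_\infty\le C_0\varepsilon$. Suppose $\lambda>\lambda_1$, or $\lambda=\lambda_1$ and $p\le4$. For large $\mu$, such a solution satisfies $f(x,u)\ge\lambda_1u+\Lambda_0u^3$. Lemma 2.3 excludes it.

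In the remaining cases there is $\varrho=\varrho(\mu)>0$ such that $I(u)\ge c\|u\|^4$ for $u\in K$ with $\|u\|\le\varrho$. For $\lambda<\lambda_1$ this follows from (2.1) and the coercivity of $Q$. For $\lambda=\lambda_1$ and $p>4$ it follows from (2.1), Poincaré's inequality in $W^{1,4}_0$, and
$$
I(u)\ge\frac18\int|\nabla u|^4-C\mu\|u\|_\infty^{p-4}\int u^4 .
$$
Since $I(d)<0$, we have
$$
0<a:=\inf_{\|u\|=\varrho}I\le b:=\max_{0\le t\le1}I(td).
$$
Suppose no solution has energy in $[a,b]$. Then an iterate of the map $\eta_1$ from Lemma 2.1 turns the segment from $0$ to $d$ into a path in $\{I<a\}$. This path starts in $P\cap(-P)=\{0\}$ and ends at negative energy. It must therefore cross $\{\|u\|=\varrho\}$, a contradiction. So there is a second positive solution, of positive energy. ∎
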